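# Symplectic geometry of $p$-adic uniformization for solvable indigenous bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wakabayashi compared Goldman's symplectic form on the moduli of indigenous bundles with the Liouville form, by means of the canonical section of $p$-adic Teichmüller theory. His theorem concerns $p>3$, smooth unpointed curves and the ordinary locus. We prove the comparison for every prime, every hyperbolic type $(g,r)$ and every analytic section whose values have maximal generic radius of convergence. Ordinariness, Frobenius invariance and good reduction are not assumed. For the canonical section we obtain the comparison for all odd $p$ and over the Deligne–Mumford boundary. These results follow from an optimal inequality, valid in every rank, which bounds the Goldman form in terms of the radius of convergence.

*Mathematics Subject Classification:* Primary 14H10; Secondary 12H25, 53D30.

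*Key words:* $p$-adic Teichmüller theory, indigenous bundle, symplectic structure, radius of convergence.

**Contents.** Introduction · 1. Symplectic structures on the moduli of pointed indigenous bundles · 2. Differential modules at a generic point · 3. Proofs of the theorems · 4. Appendix (Closedness of the Goldman form)

## Introduction

The purpose of this paper is to determine how far the symplectic comparison theorem of $p$-adic Teichmüller theory extends. We show that it is the limiting case of a sharp inequality for flat bundles on $p$-adic curves.

Fix $g,r\ge0$ with $2g-2+r>0$. Indigenous bundles are the algebraic form of projective structures. Let $\mathcal S_{g,r}$ be the stack of $r$-pointed curves of genus $g$ with an indigenous bundle having prescribed exponents at the marked points. It is a torsor under the cotangent bundle of $\mathcal M_{g,r}$. A section $\sigma$, defined on a space $U$ étale over $\mathcal M_{g,r}$, therefore gives an isomorphism $\theta_\sigma:T^\vee U\to\mathcal S_{g,r}|_U$. The source carries the Liouville form and the target carries Goldman's form [Go]. One asks whether
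$$\theta_\sigma^*\,\omega^{\rm PGL}=\omega^{\rm Liou}.\tag{1}$$

Over $\mathbb C$, and up to normalization, S. Kawai [Kaw] proved (1) for the Bers sections; see also B. Loustau [Lou]. P. Arés-Gastesi and I. Biswas [AGB] treated the Schottky and Earle sections. A. Sanders [San] extended the comparison to opers.

For an odd prime $p$, S. Mochizuki [Mzk] constructed a canonical section $\sigma_{\rm can}$. It is defined on a $p$-adic formal stack $\mathcal N$, étale over $\overline{\mathcal M}_{g,r}$, which lifts the locus of ordinary nilpotent indigenous bundles. Our starting point is Theorem A of Y. Wakabayashi [Wak2], which states (1) for $\sigma_{\rm can}$ when $p>3$, $r=0$ and the curves are smooth. An analogue in characteristic $p$ for dormant bundles is in [Wak1].

We replace these hypotheses by one condition on differential equations. A flat bundle on a $p$-adic curve has a generic radius of convergence in $(0,1]$ along each component of the stable reduction. Let $R$ be the least of these radii. The bundle is called *solvable* if $R=1$.

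**Theorem A** (= Theorem 1.7.1).

(i) *For every prime $p$ and every $(g,r)$, equality (1) holds for every rigid analytic section $\sigma$ whose values are solvable.*

(ii) *For every odd $p$ and every $(g,r)$, equality (1) holds for $\sigma_{\rm can}$, as an equality of logarithmic forms over the whole of $\mathcal N$.*

Part (i) covers sections whose values have a Frobenius structure of any period, whether ordinary or not. It also covers the Schottky uniformization of Mumford curves, including $p=2$. We do not construct new sections here.

Theorem A comes from an estimate that needs no convergence hypothesis. Put
$$\lambda=p^{-1/(p-1)},\qquad \varepsilon(R)=\inf_{m\in\mathbb Z_{\ge0}}\ \lambda\,p^{-m}R^{-p^m}.\tag{2}$$
This function is strictly decreasing on $(0,1]$. It vanishes at $R=1$, and near that point it is comparable to $\log(1/R)$.

**Theorem B** (= Theorem 1.7.2). *The Goldman form of a parabolic flat bundle of any rank, evaluated on derivations of norm at most $1$, has absolute value at most*
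$$\max\{\varepsilon(R),\,\varepsilon(R)^2\}.$$
*The bound is attained for every $p$ and every $R\in p^{\mathbb Q}\cap(0,1]$. Every analytic family of solvable parabolic flat bundles with constant exponents is isotropic.*

The estimate also applies modulo $p$, on the whole nilpotent locus.

**Theorem C** (= Theorem 1.7.3). *For odd $p$, every reduced irreducible component of the locus of nilpotent indigenous bundles in characteristic $p$ is Lagrangian.*

We comment briefly on the proof. At the generic points of the special fiber, a bundle of radius $R$ has a basis that is horizontal modulo any constant $c$ with $|c|>\varepsilon(R)$. We extend these bases to a vector bundle on a regular model. A truncated Taylor projector then shows that the Kodaira–Spencer classes vanish modulo $c$ near every point, including nodes and marked points. The product of two such classes comes from the second Zariski cohomology of a curve, which is zero. The argument is independent of the slope decomposition used in [Wak2].

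The projector is a higher-level form of the one in Cartier descent [Kat, §5]. Proposition 2.2.1 is a form of the Frobenius antecedent theorem of G. Christol and B. Dwork [CD]. The relation between the radius and nilpotent $p$-curvature is classical; see [AY] for a recent treatment on moduli spaces of connections. The Appendix gives an algebraic proof that the Goldman form is closed.

## 1. Symplectic structures on the moduli of pointed indigenous bundles

In this section we define the forms to be compared and state the results precisely.

### 1.1. Pointed curves and parabolic flat bundles

Let $A$ be a noetherian domain of characteristic $0$. A **pointed curve** over $A$ is a flat projective $A$-scheme $X$, with connected nodal curves as geometric fibers and smooth generic fiber, together with disjoint sections $D_1,\dots,D_r$ of its smooth locus.

Write $D=\sum D_i$. Let $\Omega$ be the dualizing sheaf and put $\mathcal T=\Omega(D)^\vee$. Since the generic fiber is smooth, $\mathcal T$ is the sheaf of $A$-derivations preserving the ideal of $D$. The map $d:H^1(\mathcal O_X)\to H^1(\Omega)\cong A$ vanishes, because it does so generically. Hence the trace gives
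$$\int:\mathbb H^2(X,[\mathcal O_X\to\Omega])\xrightarrow{\sim}A.$$

A **parabolic flat bundle** is a vector bundle $\mathcal V$ with a connection $\nabla:\mathcal V\to\mathcal V\otimes\Omega(D)$ and, in each $\mathcal V|_{D_i}$, a complete flag of subbundles preserved by the residue. Its **exponents** are the scalars by which the residues act on the graded pieces.

Let $\mathcal End^{\rm par}$ be the sheaf of endomorphisms preserving the flags. Let $\mathcal End^{\rm nil}$ be the subsheaf of those acting as zero on the graded pieces. We have a complex
$$\mathcal K^\bullet=[\,\mathcal End^{\rm par}\xrightarrow{\nabla}\mathcal End^{\rm nil}\otimes\Omega(D)\,].$$

### 1.2. The Goldman form

We use the usual Čech description (cf. [IIS]; [Wak2, §§1.5, 4.5, 4.6]). Let $\partial$ be a derivation of $A$ that kills the exponents. Assume that, locally on $X$, it extends to a derivation $\tilde\partial$ preserving the ideal of $D$. This is automatic if $X$ is smooth.

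A **lifting** of $\partial$ on an open set is a pair $(\tilde\partial,\delta)$. Here $\tilde\partial$ is such an extension, and $\delta$ is an additive operator on $\mathcal V$ which preserves the flags and satisfies $\delta(fv)=\tilde\partial(f)v+f\delta v$. For example, $\delta$ may be the operator killing a frame adapted to the flags. Liftings form a torsor under a coherent sheaf, so they exist on affine open sets.

Choose liftings $(\tilde\partial_\alpha,\delta_\alpha)$ on an affine covering $\{U_\alpha\}$. For $\xi\in\mathcal T$, put
$$\mu_{\alpha\beta}=\tilde\partial_\beta-\tilde\partial_\alpha,\qquad u_{\alpha\beta}=\delta_\beta-\delta_\alpha-\nabla_{\mu_{\alpha\beta}},\qquad b_\alpha(\xi)=[\nabla_\xi,\delta_\alpha]-\nabla_{[\xi,\tilde\partial_\alpha]}.\tag{3}$$
Then $u_{\alpha\beta}\in\mathcal End^{\rm par}$ and $\nabla u_{\alpha\beta}=b_\beta-b_\alpha$. The residue of $b_\alpha$ is $[\operatorname{Res}\nabla,\delta_\alpha]$. It acts as zero on the graded pieces, since $\partial$ kills the exponents. Thus $(u,b)$ is a $1$-cocycle of $\mathcal K^\bullet$.

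Changing the liftings by $(\nu_\alpha,\nabla_{\nu_\alpha}+h_\alpha)$ changes this cocycle by $(h_\beta-h_\alpha,\nabla h_\alpha)$. So its class $\kappa(\partial)\in\mathbb H^1(\mathcal K^\bullet)$ is well defined.

The **Goldman form** is the trace of the cup product of two such classes:
$$\omega_{\mathcal V}(\partial,\partial')=\int\Big(\operatorname{tr}(u_{\alpha\beta}u'_{\beta\gamma}),\ \operatorname{tr}(b_\alpha u'_{\alpha\beta}-u_{\alpha\beta}b'_\beta)\Big).\tag{4}$$
It is bilinear and alternating. It is compatible with extensions of $A$ to which the derivations extend. For smooth $X$, the class $\kappa(\partial)$ depends only on the first-order deformation of $(X,D,\mathcal V)$ in the direction $\partial$. On a smooth base, whether algebraic, formal or rigid analytic, $\omega_{\mathcal V}$ is therefore a $2$-form compatible with pull-back.

### 1.3. Moduli of indigenous bundles

We work over $\mathbb Z[\frac12][\rho_1,\dots,\rho_r]$ and obtain all other cases by base change. Let $\mathrm B\subset\mathrm{PGL}_2$ be the upper triangular subgroup.

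An **indigenous bundle** on a pointed stable curve is a $\mathrm{PGL}_2$-torsor $\mathcal E$ with a logarithmic connection and a $\mathrm B$-reduction whose Kodaira–Spencer map is an isomorphism. For each local generator $\xi$ of $\mathcal T=\Omega(D)^\vee$, the reduction has a unique trivialization, the **normal frame**, in which
$$\nabla_\xi=\xi+\begin{pmatrix}0&q\\1&0\end{pmatrix}.$$
The transition matrices between normal frames do not depend on $q$. Near $D_i=\{x=0\}$ we take $\xi=x\,d/dx$ and require $q|_{D_i}=\rho_i^2$. The bundles of [Mzk] are those with all $\rho_i=0$.

By the normal form, indigenous bundles form a torsor under the sheaf $\Omega^{\otimes2}(D)$, whose $H^1$ vanishes. The pairing $\langle\phi,\partial\rangle=\int\phi\,\mu_{\alpha\beta}$ identifies its direct image with the logarithmic cotangent bundle of $\overline{\mathcal M}_{g,r}$. Hence the moduli stack $\overline{\mathcal S}_{g,r}$ of pointed stable curves with an indigenous bundle is a torsor under that bundle. We write $\mathcal S_{g,r}$ for the part over $\mathcal M_{g,r}$.

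### 1.4. The two symplectic structures

For $U$ étale over $\overline{\mathcal M}_{g,r}$, let $\mathrm{pr}:T^\vee U\to U$ be the logarithmic cotangent bundle. Let $\omega^{\rm Liou}$ be the differential of its tautological $1$-form.

At $D_i$ the residue has the eigenvector $(\rho_i,1)^t$, which is constant in the normal frame. It determines a flag that makes $\operatorname{Ad}\mathcal E$ a parabolic flat bundle with exponents $2\rho_i,0,-2\rho_i$. Vector fields on $\overline{\mathcal S}_{g,r}$ that are logarithmic along the boundary satisfy the conditions of §1.2. Indeed, at a node $xy=a$ one may take $\tilde\partial x=0$ and $\tilde\partial y=(\partial a/a)y$. We obtain a logarithmic $2$-form
$$\omega^{\rm PGL}=\tfrac14\,\omega_{\operatorname{Ad}\mathcal E}.$$
The factor $\frac14$ turns the Killing form into the trace form on $\mathfrak{sl}_2$. For smooth unpointed curves this is the form of [Wak2, §1.5].

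The form $\omega^{\rm PGL}$ is closed. It suffices to check this at the generic point, where the $\rho_i$ are indeterminates and Proposition 4.1.1 applies.

The next argument is the usual one in the complex case (cf. [Lou]).

**Proposition 1.4.1.** *The form $\omega^{\rm PGL}$ is nondegenerate. Let $U$ be étale over $\overline{\mathcal M}_{g,r}$, either as a scheme or rigid space in characteristic $0$, or as a formal stack over $\mathbb Z_p$ with $p$ odd. For every section $\sigma:U\to\overline{\mathcal S}_{g,r}$, the map $\theta_\sigma(\phi)=\sigma+\phi$ satisfies*
$$\theta_\sigma^*\omega^{\rm PGL}=\omega^{\rm Liou}+\mathrm{pr}^*\sigma^*\omega^{\rm PGL}.$$

*Proof.* Use liftings that kill normal frames. For the vertical vector field $\partial_\phi$ given by a quadratic differential $\phi$, formula (3) gives
$$u=0,\qquad b_\alpha(\xi)=-\begin{pmatrix}0&\phi(\xi,\xi)\\0&0\end{pmatrix}.$$
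For any $\partial'$, the lower left entry of $u'_{\alpha\beta}$ is $-\mu'_{\alpha\beta}/\xi$. Therefore $\omega^{\rm PGL}(\partial_\phi,\partial')=\langle\phi,\partial'\rangle$. This implies nondegeneracy.

The same formula holds for $\omega^{\rm Liou}$. So the closed form $\theta_\sigma^*\omega^{\rm PGL}-\omega^{\rm Liou}$ is killed by contraction with vertical fields. By Cartan's formula, its coefficients have zero derivative in the fiber coordinates. As the base has no $\mathbb Z$-torsion, the form is pulled back from $U$. Restricting to the zero section gives the result. ∎

### 1.5. Radius of convergence

By a **$p$-adic field** we mean a complete discretely valued field $K$ of characteristic $0$ with $|p|=1/p$. Its residue field may be imperfect. Write $\mathcal O_K$ for its valuation ring and $\pi$ for a uniformizer. The norm of a matrix is the maximum of the absolute values of its entries.

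Let $X$ be a pointed curve over $\mathcal O_K$ and $\mathcal V$ a parabolic flat bundle of rank $n$ on $X_K$. A generic point $\eta$ of the special fiber defines an absolute value on the function field $L$. A **coordinate** at $\eta$ is a unit $x\in\mathcal O_{X,\eta}$ such that $dx$ generates $\Omega_\eta$.

On the generic stalk $V$ of $\mathcal V$, put
$$\Delta=\nabla_{x\,d/dx},\qquad \nabla^{[k]}=\frac{(\nabla_{d/dx})^k}{k!},\qquad \Delta_k=\binom{\Delta}{k}=x^k\nabla^{[k]}.$$
Let $G_k$ be the matrix expressing the values of $\Delta_k$ on a basis of $V$. The **generic radius of convergence** $R_\eta$ is defined by
$$R_\eta^{-1}=\max\{1,\ \limsup_k|G_k|^{1/k}\}.$$
It is the radius of convergence, truncated at $1$, of the horizontal sections in the generic residue disc. It does not depend on the basis or the coordinate. It is unchanged by completing $L$, by étale maps, and by finite extensions of $K$.

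Put $R(\mathcal V)=\min_\eta R_\eta$. A bundle on a smooth curve of type $(g,r)$ over $K$ is **solvable** if $R(\mathcal V)=1$ on the stable model over a finite extension of $K$. An indigenous bundle is solvable if its adjoint bundle is.

We shall use the following bound.

**Theorem 1.5.1** (Dwork–Robba [DR]; for systems, [DGS, Chap. IV, §3]). *If $R_\eta=1$, then $|G_k|\le k^{n-1}\max_{0\le i<n}|G_i|$ for all $k\ge1$.*

### 1.6. Nilpotent indigenous bundles

Let $p$ be odd and all $\rho_i=0$. An indigenous bundle in characteristic $p$ is **nilpotent** if its $p$-curvature, viewed as a traceless matrix, has determinant $0$.

**Theorem 1.6.1** (Mochizuki [Mzk, Chap. II, Theorem 2.3 and Corollary 3.8; Chap. III, Theorem 2.8]).

(i) *The nilpotent locus in $\overline{\mathcal S}_{g,r}\otimes\mathbb F_p$ is finite and flat over $\overline{\mathcal M}_{g,r}\otimes\mathbb F_p$. Its ordinary locus is a nonempty open substack, étale over $\overline{\mathcal M}_{g,r}\otimes\mathbb F_p$.*

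(ii) *Let $\mathcal N$ be the étale $p$-adic formal lifting of the ordinary locus. There are a canonical Frobenius lifting $\Phi$ of $\mathcal N$ and a canonical indigenous bundle $\mathcal E_{\mathcal N}$, lifting the tautological one, such that $\mathbb F^*\Phi^*\mathcal E_{\mathcal N}\cong\mathcal E_{\mathcal N}$.*

Here $\mathbb F^*$ is the renormalized Frobenius pull-back. Locally, on a rank two crystal, it is a subcrystal of the usual Frobenius pull-back that contains $p$ times that pull-back. We need only that the two agree after inverting $p$. Let $\sigma_{\rm can}$ be the section classifying $\mathcal E_{\mathcal N}$.

### 1.7. The main theorems

**Theorem 1.7.1** (= Theorem A).

(i) *Let $p$ be any prime, $F$ a $p$-adic field and $\rho\in F^r$. Let $U$ be a rigid space over $F$, étale over $\mathcal M_{g,r}$. Let $\sigma:U\to\mathcal S_{g,r}$ be an analytic section whose value at each classical point is solvable. Then $\theta_\sigma^*\omega^{\rm PGL}=\omega^{\rm Liou}$.*

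(ii) *For every odd $p$, we have $\theta_{\sigma_{\rm can}}^*\omega^{\rm PGL}=\omega^{\rm Liou}$ on the logarithmic cotangent bundle of $\mathcal N$.*

*In both cases the section is Lagrangian.*

A derivation $\partial$ of $K$ **has norm at most $1$** if $|\partial a|\le|a|$ for all $a\in K$. Equivalently, it preserves $\mathcal O_K$ and $\pi\mathcal O_K$.

**Theorem 1.7.2** (= Theorem B). *Let $p$ be any prime.*

(i) *Let $K$, $X$, $\mathcal V$ be as in §1.5, and put $\varepsilon=\varepsilon(R(\mathcal V))$. If $\partial,\partial'$ have norm at most $1$ and kill the exponents, then*
$$|\omega_{\mathcal V}(\partial,\partial')|\le\max\{\varepsilon,\varepsilon^2\}.$$

(ii) *For every $R\in p^{\mathbb Q}\cap(0,1]$, equality holds in an example of rank two with $R(\mathcal V)=R$.*

(iii) *Let $S$ be a smooth rigid space over a $p$-adic field $F$. Let $\mathcal V$ be a parabolic flat bundle, with exponents in $F$, on a family of smooth curves of type $(g,r)$ over $S$. If its fiber at each classical point is solvable, then $\omega_{\mathcal V}=0$.*

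**Theorem 1.7.3** (= Theorem C). *Let $p$ be odd and all $\rho_i=0$. Let $Z$ be an irreducible component of the nilpotent locus in $\mathcal S_{g,r}\otimes\mathbb F_p$, with its reduced structure. Then the smooth locus of $Z$ is Lagrangian.*

## 2. Differential modules at a generic point

In this section we show that $\varepsilon(R_\eta)$ measures how small the connection matrix can be made. Keep the notation of §1.5; the field $L$ may be replaced by its completion. We write $\|\cdot\|$ for operator norms.

The operators $(d/dx)^k/k!$ have norm at most $1$ on $L$. So, for the maximum norm on $V$ defined by a basis, the Leibniz rule gives
$$|G_k|\le\|\Delta_k\|\le\max_{i\le k}|G_i|.\tag{5}$$

### 2.1. Truncated Taylor projectors

For real $\tau>0$, let $N=N(\tau)$ be the least of $1,p,p^2,\dots$ with $|N|\le\tau$. Put
$$\gamma_k=\gamma_k(\tau)=\prod_{j=1}^k\max\{1,\tau/|j|\}.$$
This sequence is nondecreasing. We have $\gamma_k=1$ for $k<N$, and $\gamma_N=\tau/|N|$.

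**Lemma 2.1.1.**

(i) *We have $\left|\binom{k+l}{k}\right|\gamma_{k+l}\le\gamma_k\gamma_l$.*

(ii) *The limit $\gamma(\tau)=\lim_k\gamma_k^{1/k}$ exists. If $\gamma(\tau)\ge R^{-1}$, then $\tau\ge\varepsilon(R)$. If $\tau>\varepsilon(R)$, then $\gamma(\tau)>R^{-1}$.*

*Proof.* (i) The assertion is equivalent to
$$\prod_{j=k+1}^{k+l}\max\{|j|,\tau\}\le\prod_{j=1}^{l}\max\{|j|,\tau\}.$$
This holds because, for every $a$, any $l$ consecutive integers include at least as many multiples of $p^a$ as $1,\dots,l$ do.

(ii) Fix $m\ge0$ and put $l=\lfloor k/p^m\rfloor$. Keeping only the factors with $p^m\mid j$ gives $\gamma_k\ge(\tau p^m)^l/|l!|$, with equality if $p^m=N$. Since $|l!|^{1/l}\to\lambda$, we get
$$\gamma(\tau)=\max_{m\ge0}\,(\tau p^m/\lambda)^{1/p^m}.$$
Both implications now follow from (2). ∎

Define polynomials $P$ and $Q$ by
$$P(T)=\sum_{k=0}^{N-1}(-1)^k\binom Tk=\prod_{j=1}^{N-1}\Big(1-\frac Tj\Big),\qquad P(T)+TQ(T)=1.\tag{6}$$

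**Lemma 2.1.2.** *Suppose that $\|\Delta_k\|\le\gamma_k(\tau)$ for all $k$, for some norm on $V$. Then $\|H(\Delta)\|\le1$ for every integer-valued polynomial $H$ of degree less than $N$. Moreover,*
$$\|P(\Delta)\|\le1,\qquad\|\Delta P(\Delta)\|\le\tau,\qquad\|Q(\Delta)\|\le\tau^{-1}.$$

*Proof.* Such an $H$ is an integral combination of the $\binom Tk$ with $k<N$. This gives the bounds for $H$ and $P$. For the other two, use
$$TP(T)=(-1)^{N-1}N\binom TN,\qquad Q(T)=\sum_{k=1}^{N-1}\frac{(-1)^{k-1}}{k}\binom{T-1}{k-1},$$
together with $|N|\gamma_N=\tau$ and $|k|>\tau$ for $0<k<N$. ∎

### 2.2. Almost horizontal bases

**Proposition 2.2.1.**

(i) *Suppose that $|G_1|\le\tau$ in some basis. Then $\|\Delta_k\|\le\gamma_k(\tau)$ for the norm defined by that basis, and $\varepsilon(R_\eta)\le\tau$.*

(ii) *If $c\in K$ and $|c|>\varepsilon(R_\eta)$, then $V$ has a basis in which $|G_1|\le|c|$.*

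*Proof.* (i) Put $Y_k=x^{-k}G_k$. The Leibniz rule gives
$$kY_k=\sum_{i+j=k-1}Y_i\cdot\frac1{j!}\frac{d^jY_1}{dx^j}.$$
Hence $|G_k|\le(\tau/|k|)\max_{i<k}|G_i|$. By induction, $\max_{i\le k}|G_i|\le\gamma_k$. Now apply (5) and Lemma 2.1.1(ii).

(ii) Put $\tau=|c|$. Starting from the norm defined by any basis, set
$$|v|'=\sup_{k\ge0}\ |\nabla^{[k]}v|/\gamma_k.$$
By (5) and Lemma 2.1.1(ii), this is finite and equivalent to the original norm. Since $\gamma_k$ is nondecreasing, the Leibniz rule gives $|fv|'\le|f|\,|v|'$ for $f\in L$. Applying this to $f^{-1}$ gives equality. So the unit ball $\Lambda$ of $|\cdot|'$ is a lattice over the valuation ring $\mathcal O_L$.

We have $\nabla^{[k]}\nabla^{[l]}=\binom{k+l}k\nabla^{[k+l]}$. Lemma 2.1.1(i) therefore gives $\|\Delta_l\|'\le\gamma_l$. By Lemma 2.1.2,
$$P(\Delta)\Lambda\subset\Lambda,\qquad\Delta P(\Delta)\Lambda\subset c\Lambda.$$
It remains to show that $P(\Delta)\Lambda$ contains a basis of $\Lambda$.

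Let $t\in\mathbb Z$. If $N\mid t$, the product in (6) shows that $P(t)\equiv1\pmod p$. Otherwise $P(t)\equiv0\pmod p$, because $N\mid tP(t)$. Thus
$$\sum_{j=0}^{N-1}P(T-j)=1+pH(T),$$
with $H$ integer-valued of degree less than $N$. Since $P(\Delta-j)=x^jP(\Delta)x^{-j}$, every $v\in\Lambda$ satisfies
$$v\equiv\sum_{j=0}^{N-1}x^jP(\Delta)(x^{-j}v)\pmod{p\Lambda}.$$
By Nakayama's lemma, $P(\Delta)\Lambda$ generates $\Lambda$ over $\mathcal O_L$, and hence contains a basis. ∎

### 2.3. Frobenius structures

The following argument is due to Dwork.

**Corollary 2.3.1.** *Let $\varphi$ be an isometric endomorphism of the completion of $L$, with $\varphi(K)\subset K$ and $\varphi(x)=x^{p^a}$ for some $a\ge1$. If $\varphi^*V\cong V$ as differential modules over this completion, then $R_\eta=1$.*

*Proof.* If $G_1$ is the matrix of $\Delta$ in one basis, then $p^a\varphi(G_1)$ is its matrix in another. Iterating makes the matrix arbitrarily small. Proposition 2.2.1(i) gives $\varepsilon(R_\eta)=0$. ∎

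## 3. Proofs of the theorems

### 3.1. Proof of Theorem 1.7.2(i)

*Step 1: passage to a regular model.* A derivation of norm at most $1$ extends, with norm at most $1$, to any finite unramified extension. It also does so to $K(\pi^{1/l})$ for $p\nmid l$, because
$$\partial(\pi^{1/l})/\pi^{1/l}=\partial\pi/(l\pi).$$
The union of the value groups of these fields is dense in $\mathbb R_{>0}$. It therefore suffices to prove
$$|\omega_{\mathcal V}(\partial,\partial')|\le\max\{|c|,|c|^2\}\qquad\text{for }c\in K,\ |c|>\varepsilon,\tag{7}$$
and we may make such extensions freely.

We may thus assume that every node is rational and split, with étale local equation $xy=\pi^a$ for some $a\ge2$. The minimal resolution replaces this node by a chain of $a-1$ projective lines. The resulting pointed curve is regular, and all components of its special fiber are smooth.

We check that this does not decrease $R(\mathcal V)$. Let $\operatorname{Spec}B$ be a connected étale neighbourhood of the node, disjoint from $D$ and étale over $\mathcal O_K[x,y]/(xy-\pi^a)$. At each old or new component, some $x/\pi^j$ with $0\le j\le a$ is a coordinate. So the same operators $\Delta_k$ compute all the radii.

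Choose a finitely generated reflexive $B$-module $M$ extending $\mathcal V$. Since $B$ is normal, $M$ is the intersection of $M[1/\pi]$ with its localizations at the old components. For $0<R'<R(\mathcal V)$, inequality (5) then gives
$$\Delta_kM\subset a_kM,\qquad a_k\in K,\quad|a_k|=O(R'^{-k}).$$
At a new component, the lattice generated by $M$ has a basis contained in $M$. In that basis $|G_k|\le|a_k|$, so the radius there is at least $R'$.

We may therefore replace $X$ by its resolution. It is then covered by affine Zariski open sets $U_\alpha$ of three kinds:

- étale over $\mathcal O_K[x^{\pm1}]$ and disjoint from $D$;
- étale over $\mathcal O_K[x]$, with $D=\{x=0\}$;
- étale over $\mathcal O_K[x,y]/(xy-\pi)$ and disjoint from $D$.

In each case $\xi=x\,d/dx$ generates $\mathcal T$. At each generic point $\eta$ of the special fiber of $U_\alpha$, either $x$ or $x/\pi$ is a coordinate.

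Extend $\partial$ to $U_\alpha$ by $\tilde\partial_\alpha x=0$. In the third case this gives $\tilde\partial_\alpha y=(\partial\pi/\pi)y$. The extension is regular, commutes with $\xi$, and has norm at most $1$ at each such $\eta$.

*Step 2: extension of the bundle.* At each generic point $\eta$ of the special fiber, choose a basis as in Proposition 2.2.1(ii). Let $\Lambda_\eta$ be the $\mathcal O_{X,\eta}$-lattice it spans. The sections of $\mathcal V$ lying in these lattices form a coherent reflexive sheaf on $X$. It is locally free, since $X$ is a regular surface. We again call it $\mathcal V$, and we extend the flags by saturation.

A section of a vector bundle over $(U_\alpha)_K$ extends to $U_\alpha$ if it is integral at each $\eta$. Consequently $\nabla$ is integral if $|c|\le1$, and $c^{-1}\nabla$ is integral if $|c|>1$.

*Step 3: the case $|c|>1$.* Cover $X$ by two affine open sets, the nonvanishing loci of two sections of an ample line bundle with no common zero. Choose integral liftings of $\partial$ and $\partial'$ on them. By (3), each of $u,b,u',b'$ becomes integral after division by $c$.

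For this covering, the cocycle (4) has the single component $\operatorname{tr}(b_0u'_{01}-u_{01}b'_1)$. It is a section of $c^2\Omega$. This proves (7).

*Step 4: the case $|c|\le1$.* We claim that the liftings can be chosen so that
$$b_\alpha\in c\cdot\Gamma(U_\alpha,\mathcal End^{\rm nil}\otimes\Omega(D))\qquad\text{for all }\alpha.\tag{8}$$

Start with any integral lifting $\delta_\alpha$ over the derivation $\tilde\partial_\alpha$ of Step 1. Put $b=b_\alpha(\xi)=[\nabla_\xi,\delta_\alpha]$. From now on, let $\Delta=[\nabla_\xi,-]$ act on endomorphisms. It preserves $\mathcal End^{\rm nil}$. Take $P,Q$ as in (6), with $\tau=|c|$, and put
$$h=Q(\Delta)b,\qquad\text{so that}\qquad b-\Delta h=P(\Delta)b.$$
Both are sections of $\mathcal End^{\rm nil}$ over $(U_\alpha)_K$.

We estimate them at a generic point $\eta$ of the special fiber of $U_\alpha$, using the norm defined by $\Lambda_\eta$. Let $\delta_\eta$ be the operator over $\tilde\partial_\alpha$ that kills the chosen basis. Put $v=\delta_\alpha-\delta_\eta$ and $w=[\nabla_\xi,\delta_\eta]$. The matrix of $w$ is $-\tilde\partial_\alpha G_1$, where $G_1$ is the matrix of $\nabla_\xi$ in that basis. Hence
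$$b=\Delta v+w,\qquad|v|\le1,\qquad|w|\le|c|.$$

In the induced basis of $\operatorname{End}(\Lambda_\eta)$, the matrix of $\Delta$ has norm at most $|c|$. So Proposition 2.2.1(i) and Lemma 2.1.2 apply to $\operatorname{End}(V)$. They give
$$|h|=|(1-P(\Delta))v+Q(\Delta)w|\le1,$$
$$|P(\Delta)b|=|\Delta P(\Delta)v+P(\Delta)w|\le|c|.$$
Thus $h$ and $c^{-1}P(\Delta)b$ are sections of $\mathcal End^{\rm nil}$ over all of $U_\alpha$. Replacing $\delta_\alpha$ by $\delta_\alpha-h$ proves (8).

Make this choice for both $\partial$ and $\partial'$. Modulo $c$, the cocycle in (4) becomes $(\operatorname{tr}(u_{\alpha\beta}u'_{\beta\gamma}),0)$. Its class therefore comes from the Zariski cohomology group
$$H^2\big(X,\ \ker(d:\mathcal O_X/c\to\Omega/c)\big).$$
This group is zero by Grothendieck's vanishing theorem, since the sheaf is supported on the special fiber, which has dimension one.

Multiplication by $c$ is injective on $[\mathcal O_X\to\Omega]$. The associated long exact sequence shows that the class in (4) is divisible by $c$. Hence $\omega_{\mathcal V}(\partial,\partial')\in c\mathcal O_K$, which proves (7). ∎

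### 3.2. Proof of Theorem 1.7.2(ii)

Take $(g,r)=(0,5)$ and all $\rho_i=\frac12$. Place the marked points at $z=0,1,\infty,t_1,t_2$. Let $F/\mathbb Q_p$ be finite, let $K$ be the completion of $F(t_1,t_2)$ for the Gauss norm, and let $X=\mathbb P^1_{\mathcal O_K}$. The derivations $\partial_i=\partial/\partial t_i$ have norm at most $1$.

The standard projective structure has $q=0$ for $\xi=d/dz$. It has $q=\frac14$ for $\xi=x\,d/dx$, where $x=z-a$ or $x=1/z$. So it defines a section $\sigma_0$ of $\mathcal S_{0,5}$. Its adjoint bundle is generically trivial as a flat bundle, so $\sigma_0^*\omega^{\rm PGL}=0$ by part (i).

For a square $c\in F$, put $\sigma=\sigma_0+c\,t_1\,dt_2$. Proposition 1.4.1 gives
$$\sigma^*\omega^{\rm PGL}=c\,dt_1\wedge dt_2.$$
Away from $D$, the corresponding bundle is the projectivization of
$$\frac d{dz}+\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad q=\pm\frac{c\,t_1t_2(t_2-1)}{z(z-1)(z-t_2)},\qquad|q|=|c|.$$

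Lift the transition matrices at the marked points to $\mathrm{GL}_2(K(z))$. This extends the system to a rank two parabolic flat bundle $\mathcal V$ on $X_K$ with rational exponents. The scalar parts of its classes $\kappa(\partial_i)$ lie in $H^1_{\rm dR}(\mathbb P^1)=0$. Hence $\omega_{\mathcal V}(\partial_1,\partial_2)=c$.

If $|c|\le1$, the change of basis $\left(\begin{smallmatrix}1&0\\-z&1\end{smallmatrix}\right)$ gives a connection matrix of norm at most $|c|$. If $|c|>1$, the change of basis $\operatorname{diag}(\sqrt c,1)$ gives one of norm $|c|^{1/2}$. In both cases Proposition 2.2.1(i) yields $\max\{\varepsilon,\varepsilon^2\}\le|c|$. Part (i) forces equality.

As $F$ and $c$ vary, $|c|$ takes every value in $p^{\mathbb Q}\cup\{0\}$. The function (2) is injective and maps $p^{\mathbb Q}\cap(0,1]$ into this set. So every stated value of $R$ occurs. ∎

### 3.3. Proof of Theorem 1.7.2(iii)

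It suffices to prove vanishing near each classical point $s_0$. After enlarging $F$, we may assume that $s_0$ is rational and that its curve has a stable model. We may also assume that this model factors through an affine étale chart $M$ of $\overline{\mathcal M}_{g,r}\otimes\mathcal O_F$.

Near $s_0$, the classifying map lifts to $M_F$ by the implicit function theorem. Finitely many generators of $\mathcal O(M)$ pull back to convergent power series with integral constant terms. After rescaling the variables, they lie in $A=\mathcal O_F\langle t_1,\dots,t_d\rangle$. We may therefore assume that $S=\operatorname{Sp}A[1/\pi]$ and that the family extends to a stable curve $X$ over $A$. By rigid GAGA, $\mathcal V$ is algebraic over $A[1/\pi]$.

Let $K$ be the completion of $\operatorname{Frac}A$ for the Gauss norm. Let $\eta$ be a generic point of the special fiber of $X_{\mathcal O_K}$, viewed as a generic point of $X\otimes A/\pi$. Choose an affine neighbourhood $\operatorname{Spec}B\subset X\setminus D$ of $\eta$ such that $B$ is étale over $A[x^{\pm1}]$, the ring $B/\pi$ is a domain, and $\mathcal V$ is free over $B[1/\pi]$. The matrices $G_k$ then have entries in $B[1/\pi]$.

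Fix $k\ge1$ with $G_k\ne0$, and scale $G_k$ by a power of $\pi$ to have norm $1$. Its reduction is nonzero at some closed point of $\operatorname{Spec}B/\pi$. Lift the image of this point in $\operatorname{Spec}A/\pi$ to a classical point $s\in S$. At some generic point $\eta_s$ of the special fiber over $s$, we then have
$$|G_k|_{\eta_s}=|G_k|_\eta,\qquad|G_i|_{\eta_s}\le|G_i|_\eta\quad\text{for all }i.$$
The fiber at $s$ is solvable, so Theorem 1.5.1 gives
$$|G_k|_\eta\le k^{n-1}\max_{i<n}|G_i|_\eta.$$

This holds for every $k$, so $R_\eta=1$. By part (i), $\omega_{\mathcal V}(\partial/\partial t_i,\partial/\partial t_j)$ vanishes in $K$, and hence in $A[1/\pi]$. ∎

### 3.4. Proof of Theorem 1.7.1

By Proposition 1.4.1, it suffices in each case to show that $\sigma^*\omega^{\rm PGL}=0$. For (i), this is Theorem 1.7.2(iii) applied to the adjoint bundle.

For (ii), the form $\sigma_{\rm can}^*\omega^{\rm PGL}$ is a section of a vector bundle on the smooth formal stack $\mathcal N$. So it suffices to prove vanishing on the dense open substack of smooth curves. Let $\operatorname{Spf}A$ be a connected affine étale chart of this substack. Let $\mathcal O_K$ be the $p$-adic completion of $A_{(p)}$. Then $A\subset\mathcal O_K$, and vector fields on $\operatorname{Spf}A$ give derivations of $K$ of norm at most $1$. The formal curve and its indigenous bundle algebraize over $\mathcal O_K$.

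By étaleness, $\Phi$ induces a Frobenius lifting of $A$, and hence of $\mathcal O_K$. Let $x$ be a coordinate at the generic point $\eta$ of the special fiber. The lifting extends to a Frobenius lifting $\varphi$ of $\widehat{\mathcal O}_{X,\eta}$ with $\varphi(x)=x^p$.

Evaluate the isomorphism of Theorem 1.6.1(ii) on this ring and invert $p$. We obtain $\varphi^*V\cong V$, where $V$ is the differential module of $\operatorname{Ad}\mathcal E_{\mathcal N}$. Corollary 2.3.1 gives $R_\eta=1$, and Theorem 1.7.2(i) gives the required vanishing. ∎

**Remark 3.4.1.** The Schottky projective structure of a Mumford curve is solvable. Indeed, the uniformizing map is a local isomorphism of Berkovich spaces, and the bundle becomes trivial on its source. So there is a horizontal basis over the completion of $L$ at each $\eta$. Theorem 1.7.1(i) thus applies to Schottky sections as well as to sections with Frobenius structures.

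The comparison extends to opers. Let $r=0$, and let $G$ be a split simple adjoint group over $F$. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$, with grading $\mathfrak g=\bigoplus\mathfrak g_j$ such that $e\in\mathfrak g_1$.

By [BD, §3], a $G$-oper has a unique local normal form $\xi+f+qe+\phi$, where $\phi$ takes values in $\ker(\operatorname{ad}e)\cap\mathfrak g_{\ge2}$. The functions $q$ define an indigenous bundle, and the components of $\phi$ define higher differentials. So the moduli stack $\mathcal Op_G$ is a vector bundle over $\mathcal S_{g,0}$. Let $\omega^G$ be the Goldman form of the adjoint bundle, divided by $\operatorname{tr}(\operatorname{ad}e\operatorname{ad}f)$.

**Corollary 3.4.2.** *Let $U$ be as in Theorem 1.7.1(i). Take an analytic section $U\to\mathcal Op_G$ whose values have solvable adjoint bundles, and let $\sigma$ be its projection to $\mathcal S_{g,0}$. Then $\omega^G$ is the pull-back of $\omega^{\rm Liou}$ under*
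$$\mathcal Op_G|_U\longrightarrow\mathcal S_{g,0}|_U\xrightarrow{\ \theta_\sigma^{-1}\ }T^\vee U.$$

*Proof.* First, $\omega^G$ is the pull-back of $\omega^{\rm PGL}$ (cf. [San] over $\mathbb C$). In normal frames, a vector tangent to a fiber of $\mathcal Op_G\to\mathcal S_{g,0}$ has $u=0$ and $b\in\mathfrak g_{\ge2}\otimes\Omega$. Every tangent vector has $u'\in\mathfrak g_{\ge-1}$. These subspaces are orthogonal for the Killing form. As $\omega^G$ is closed by Proposition 4.1.1, it is pulled back from the zero section, where it equals $\omega^{\rm PGL}$.

Theorem 1.7.2(iii) now gives $\sigma^*\omega^{\rm PGL}=0$, and Proposition 1.4.1 applies. ∎

### 3.5. Proof of Theorem 1.7.3

By Theorem 1.6.1(i), $Z$ has dimension $3g-3+r$. It remains to prove isotropy.

Take a connected affine étale chart of the smooth locus of $Z$. Lift it to a smooth formal scheme $\operatorname{Spf}A$ over $\mathbb Z_p$. Since $\mathcal S_{g,r}$ is smooth, the classifying map lifts as well. Define $K$ and $V$ as in §3.4, and choose a basis of the integral adjoint bundle at $\eta$.

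The operator $\nabla_{d/dx}$ is integral. Modulo $p$, its $p$-th power is the adjoint action of the $p$-curvature, whose cube is zero. Hence $\|(\nabla_{d/dx})^{3p}\|\le|p|$, and
$$|G_k|\le|p|^{\lfloor k/(3p)\rfloor}/|k!|.$$
It follows that $R_\eta>\lambda$, so $\varepsilon(R_\eta)\le\lambda/R_\eta<1$.

By Theorem 1.7.2(i), the values of $\omega^{\rm PGL}$ on vector fields of $\operatorname{Spf}A$ lie in $A\cap p\mathcal O_K=pA$. Thus $\omega^{\rm PGL}$ vanishes on the smooth locus of $Z$. ∎

## 4. Appendix (Closedness of the Goldman form)

### 4.1. A residue computation

Over $\mathbb C$, closedness goes back to Goldman [Go]. We give an algebraic proof for a varying pointed curve, using the Chern–Simons transgression.

**Proposition 4.1.1.** *Let $K$ be a finitely generated extension of a field $k$ of characteristic $0$. Let $\mathcal V$ be a parabolic flat bundle on a pointed curve $X$ over $K$. Suppose that the exponents lie in $k$, and that no two exponents at the same marked point differ by an integer. Then $\omega_{\mathcal V}\in\Omega^2_{K/k}$ is closed.*

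*Proof.* Choose a dense affine open set $W\subset X\setminus D$ on which $\mathcal V$ is free. Lift $\nabla|_W$ to a connection $\tilde\nabla$ relative to $k$, with curvature $\Psi$. After a finite extension of $K$, all points $s\in X\setminus W$ are rational.

At such a point choose a parameter $z$. By the assumption on exponents, there is a formal frame, adapted to the flag, in which $\nabla=d+C\,dz/z$ with $C$ diagonal over $k$. If $s\notin D$, then $C=0$. The same formula defines a flat connection $\tilde\nabla_s$ relative to $k$, for the algebra of forms $K((z))\otimes_K\bigwedge(\Omega_{K/k}\oplus K\,dz)$.

Let $(t_i)$ be a transcendence basis of $K/k$. Near $s$ write
$$\tilde\nabla-\tilde\nabla_s=a=\sum_ia_i\,dt_i.$$
Compute (4) by residues, using $W$ and the formal discs, with the liftings given by $\tilde\nabla$ and $\tilde\nabla_s$. For $\partial/\partial t_i$ we get $b_s=0$, $u_{Ws}=-a_i$ and $b_W=\nabla a_i$. Up to one overall sign,
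$$\omega_{\mathcal V}(\partial/\partial t_i,\partial/\partial t_j)=\sum_s\operatorname{Res}_s\operatorname{tr}(a_i\nabla a_j).\tag{9}$$

For a form $\alpha+\beta\wedge dz$, with $\alpha$ and $\beta$ free of $dz$, define $\operatorname{Res}_s$ to be the coefficient of $z^{-1}$ in $\beta$. This operation commutes with $d$. By the residue theorem, $\sum_s\operatorname{Res}_s$ vanishes on forms regular on $W$.

Since $\tilde\nabla_s$ is flat, the form
$$\mathrm{CS}_s=\operatorname{tr}\big(a\wedge\tilde\nabla_sa+\tfrac23\,a\wedge a\wedge a\big)$$
satisfies $d\,\mathrm{CS}_s=\operatorname{tr}(\Psi\wedge\Psi)$. Its terms containing $dz$ are $\sum_{i,j}\operatorname{tr}(a_i\nabla_{d/dz}a_j)\,dt_i\wedge dz\wedge dt_j$. By (9), $\sum_s\operatorname{Res}_s\mathrm{CS}_s=\pm2\,\omega_{\mathcal V}$. Therefore
$$\pm2\,d\omega_{\mathcal V}=\sum_s\operatorname{Res}_s\operatorname{tr}(\Psi\wedge\Psi)=0.\qquad∎$$
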